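# A short proof of existence for a Navier–Stokes fluid coupled to a Koiter shell with natural in- and outflow conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberlein and Růžička proved that an incompressible viscous fluid flowing through a linearly elastic Koiter shell admits weak solutions until the shell leaves a tubular neighbourhood of its rest state. We give a short, self-contained proof of their theorem. It solves one linear Lax–Milgram problem per time step on the physical domain and takes a single limit. It needs no fixed point theorem, Galerkin basis, regularisation, Aubin–Lions lemma or continuation argument.

## 1. Introduction

### Known results

Weak solutions for a Navier–Stokes fluid bounded by an elastic plate were constructed by Chambolle, Desjardins, Esteban and Grandmont [1] and by Grandmont [5]. Lengeler and Růžička [8] treated linear Koiter shells.

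Eberlein and Růžička [3] added an in- and outflow boundary with natural boundary conditions. Theirs is the theorem proved here. They solve a decoupled, regularised, linearised problem by Galerkin's method, restore the coupling by a set-valued fixed point theorem, remove the regularisation, and glue local solutions. Their compactness argument rests on a theory of normal traces, a uniform density lemma in $(H^{1/4})^*$, and two Ehrling-type inequalities.

Other methods exist for related problems.

- Muha and Čanić [11, 12] treat cylinders with dynamic pressure conditions by operator splitting on a reference domain. They also proved an Aubin–Lions–Simon theorem for such schemes [13].
- Muha and Schwarzacher [14] treat nonlinear shells and replace the compactness argument of [8] by an abstract criterion.
- Mîndrilă and Schwarzacher [10] treat curved shells with dynamic pressure conditions and perform the fixed point argument at the Galerkin level.
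- The recent work [9] on slip conditions again builds on the framework of [8].

### What is new

The proof rests on three simplifications.

1. **One linear scheme and one limit** (Sections 4 and 6). The scheme has exactly solenoidal velocities and satisfies the energy inequality with the exact constants. Every test function of the limit problem is transferred to the scheme by one formula.
2. **Compactness at each fixed time** (Section 5). At each time, approximations with bounded $H^1$ norm have only one cluster point. Dominated convergence then gives strong convergence.
3. **Korn's inequality without loss** (Lemma 3). Velocities satisfying the kinematic condition obey Korn's inequality with exponent $2$, so the scheme can be posed in $H^1$.

The conclusion is slightly stronger than that of [3]. We obtain $\nabla u\in L^2_tL^2_x$, rather than $L^2_tL^r_x$ for $r<2$. Test functions need no approximability condition, and the initial data need no compatibility condition.

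### Borrowed ideas and tools

The solenoidal extension along normal lines is from [8], and its correction by Bogovskiĭ's operator follows [14]. Moving solenoidal fields away from the wall goes back to [1, 5]. The algebra in Lemma 3 extends the Korn identity for plates in [1].

Lagging the domain and averaging the mass between time levels are familiar from time-stepping schemes [6, 11, 16]. Section 5 adapts Hopf's argument [7], with a truncation in the spirit of Rossi and Savaré [15].

Besides basic functional analysis, we use these textbook facts.

- On a *fixed* bounded Lipschitz domain, the Sobolev embedding, extension, trace and Rellich theorems hold. So does Korn's inequality $\|u\|_{H^1}\le C(\|u\|_2+\|Du\|_2)$, where $Du$ is the symmetric gradient.
- On such a domain $O$, the divergence has a linear right inverse $\mathcal B$, bounded from the mean-zero functions in $L^p(O)$ to $W_0^{1,p}(O)$ for all $1<p<\infty$ (Bogovskiĭ; see [4, §III.3]).
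- On a compact surface, $\|w\|_\infty\le C\|w\|_2^{1/2}\|w\|_{H^2}^{1/2}$ and $H^1(I;L^2)\cap L^2(I;H_0^2)\subset C(\bar I;H^1)$.

## 2. Setting and theorem

Every admissible in- and outflow domain of [3] has the following properties.

- **(G1)** $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain with $\partial\Omega=M\cup\Gamma$, where $M$ and $\Gamma$ are compact $C^4$ surfaces with the same nonempty boundary. The shell $M$ is connected and has outer unit normal $\nu$. Each component of $\Gamma$ lies in a plane that meets $M$ orthogonally.
- **(G2)** For some $\kappa>0$, the map $\Lambda(q,s)=q+s\nu(q)$ is a $C^3$ diffeomorphism of $M\times(-\kappa,\kappa)$ onto its image.
- **(G3)** With $S=\Lambda(\operatorname{int}M\times(-\kappa,\kappa))$, the open set $B=\Omega\cup S$ is disjoint from $\Gamma$ and from $\Lambda(\partial M\times(-\kappa,\kappa))$.

We use $(q,s)$ as coordinates on $S$. Functions on $M$, such as $\nu$, are regarded as functions on $S$ independent of $s$.

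By (G3), $\Omega\cap S=\{s<0\}$, and points of $S$ can approach $B\setminus S$ only as $s\to-\kappa$. We put $s=-\kappa$ on $B\setminus S$. For continuous $\eta:M\to(-\kappa,\kappa)$, the fluid domain is
$$\Omega_\eta=\{s<\eta\}=(B\setminus S)\cup\{x\in S:\ s<\eta(q)\}.$$

Let $\gamma(q,s)=\det(\mathrm{Id}+s\,d\nu(q))$, and write $\gamma(\eta)=\gamma(q,\eta(q))$ as in [3]. The function $\gamma$ is quadratic in $s$, of class $C^2$ in $q$, and positive for $|s|<\kappa$. On $S$,
$$dx=\gamma\,ds\,dA,\qquad \operatorname{div}(a\nu)=\gamma^{-1}\partial_s(\gamma a).\tag{1}$$
The trace $\operatorname{tr}_\eta u(q)$ is the value of $u$ at $q+\eta(q)\nu(q)$; see Lemma 1.

The linearised Koiter form $K(\eta,b)$ is symmetric, bounded and coercive on $H_0^2(M)$ [2, Theorem 4.4-2]. We use nothing else about it, and write $K(\eta)=K(\eta,\eta)$. As in [3], the physical constants are set to $1$. Put
$$A(a;u,\varphi)=2Du:D\varphi+\tfrac12(a\cdot\nabla)u\cdot\varphi-\tfrac12(a\cdot\nabla)\varphi\cdot u .$$

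The **data** are $\eta_0\in H_0^2(M)$ with $\|\eta_0\|_\infty<\kappa$, together with
$$\eta_1\in L^2(M),\quad u_0\in L^2(\Omega_{\eta_0}),\quad f\in L^2((0,\infty)\times B),\quad g\in L^2((0,\infty)\times M).$$
Let $I=(0,T)$ and $Q=\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$. In symbols such as $L^pL^q$, the first space refers to $t\in I$. The second refers to $M$, $\Omega_{\eta(t)}$ or $B$, according to where the function is defined.

A **test pair** $(\varphi,b)$ consists of
$$\varphi\in H^1L^2\cap L^3W^{1,3}\cap L^\infty L^4\ \text{ on }Q,\qquad b\in H^1L^2\cap L^3H_0^2\ \text{ on }I\times M,$$
with $\operatorname{div}\varphi=0$, $\operatorname{tr}_\eta\varphi=b\nu$, $\varphi(T)=0$ and $b(T)=0$. This class contains the test space of [3].

A **weak solution on $I$** consists of $\eta\in W^{1,\infty}L^2\cap L^\infty H_0^2$ and $u\in L^\infty L^2\cap L^2H^1$ on $Q$ such that
$$\|\eta\|_{L^\infty(I\times M)}<\kappa,\qquad \eta(0)=\eta_0,\qquad \operatorname{div}u=0,\qquad \operatorname{tr}_\eta u=\partial_t\eta\,\nu,$$
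and, for all test pairs,
$$\begin{aligned}
&\int_Q\big(A(u;u,\varphi)-u\cdot\partial_t\varphi\big)-\int_I\!\int_M\Big(2\,\partial_t\eta\,\partial_tb+\tfrac12(\partial_t\eta)^2b\,\gamma(\eta)\Big)+2\int_IK(\eta,b)\\
&\qquad=\int_Qf\cdot\varphi+\int_I\!\int_Mgb+\int_{\Omega_{\eta_0}}u_0\cdot\varphi(0)+2\int_M\eta_1b(0).
\end{aligned}\tag{2}$$
The energy is
$$E(t)=\tfrac12\|u(t)\|_2^2+\|\partial_t\eta(t)\|_2^2+K(\eta(t))+2\int_0^t\|Du\|_2^2,$$
and $E_0=\frac12\|u_0\|_2^2+\|\eta_1\|_2^2+K(\eta_0)$.

**Theorem.** *For all data there are $T^*\in(0,\infty]$ and a pair $(\eta,u)$ that is a weak solution on $(0,T)$ for every $T<T^*$. For almost every $t<T^*$,*
$$\sqrt{E(t)}\le\sqrt{E_0}+\int_0^t\Big(\tfrac1{\sqrt2}\|f(t')\|_{L^2(\Omega_{\eta(t')})}+\tfrac12\|g(t')\|_{L^2(M)}\Big)dt'.\tag{3}$$
*If $T^*<\infty$, then $\|\eta(t)\|_\infty\to\kappa$ as $t\uparrow T^*$.*

*Moreover, there is $\varepsilon>0$, depending only on the geometry and on $K$, such that $T^*=\infty$ whenever, for $p=1$ or for $p=2$,*
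$$\sqrt{E_0}+\|f\|_{L^p(0,\infty;L^2(B))}+\|g\|_{L^p(0,\infty;L^2(M))}\le\varepsilon.\tag{4}$$

## 3. Three lemmas on the fluid domain

Fix $0<\alpha<\kappa$ and $N>0$, and let
$$\mathcal A=\mathcal A(\alpha,N)=\{\eta\in H_0^2(M):\ \|\eta\|_\infty\le\alpha,\ \|\eta\|_{H^2}\le N\}.$$
This set is compact in $C(M)$ and in $W^{1,p}(M)$ for every $p<\infty$. Constants in this section are uniform over $\eta\in\mathcal A$.

Also fix $\alpha'\in(\alpha,\kappa)$ and $\chi\in C_c^\infty(-\kappa,\kappa)$ with $\chi=1$ near $[-\alpha',\alpha']$. We write $\chi$ for $\chi(s)$.

**Lemma 1.** *Let $\eta\in\mathcal A$.*

**(a)** *For $u\in H^1(\Omega_\eta)$ we have $\|u\|_5+\|\operatorname{tr}_\eta u\|_{L^2(M)}\le C\|u\|_{H^1}$. For almost every $q$ and $-\alpha'<s<\eta(q)$,*
$$|u(q,s)-\operatorname{tr}_\eta u(q)|^2\le(\eta(q)-s)\int_s^{\eta(q)}|\partial_su(q,s')|^2\,ds'.\tag{5}$$

**(b)** *Let $\eta_n\in\mathcal A$ converge uniformly to $\eta$, and let $\|u_n\|_{H^1(\Omega_{\eta_n})}$ be bounded. Then there is $u\in H^1(\Omega_\eta)$ such that, along a subsequence,*
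$$1_{\Omega_{\eta_n}}u_n\to1_{\Omega_\eta}u\ \text{ in }L^2(B),\qquad \operatorname{tr}_{\eta_n}u_n\to\operatorname{tr}_\eta u\ \text{ in }L^2(M).$$

**(c)** *If $v\in H^1(\Omega_\eta)$ and $\operatorname{tr}_\eta v=0$, then the extension of $v$ by zero lies in $H^1(B)$, and its derivatives are the extensions by zero of those of $v$. The same holds for $v\in H^1(Q)$, with $I\times B$ in place of $B$, if $\eta\in W^{1,\infty}L^2$ takes values in $\mathcal A$.*

*Proof.* (a) Choose a smooth $\beta:[-\kappa,0]\to[0,1]$ that equals $0$ near $-\kappa$ and $1$ near $0$, with $\alpha\|\beta'\|_\infty<1$. The Hanzawa map $\Psi(q,s)=(q,s+\beta(s)\eta(q))$, extended by the identity, is a homeomorphism from $\Omega$ to $\Omega_\eta$. By Fubini's theorem and (1), it distorts volumes by factors bounded above and below. Also $|\nabla\Psi|\le C(1+|\nabla\eta|)$, which is bounded in $L^{30}$.

The chain rule and Hölder's inequality give
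$$\|u\circ\Psi\|_{W^{1,15/8}(\Omega)}\le C\|u\|_{H^1(\Omega_\eta)},$$
first for $u\in C^\infty(\Omega_\eta)\cap H^1$ and then by density. As in [3], define $\operatorname{tr}_\eta u=(u\circ\Psi)|_M$. The Sobolev and trace theorems on $\Omega$ give the first claim. The trace is the limit of $u$ along almost every normal line, so (5) follows from the Cauchy–Schwarz inequality.

(b) Each compact subset of $\Omega_\eta$ lies in $\Omega_{\eta_n}$ for large $n$, and $|\Omega_{\eta_n}\setminus\Omega_\eta|\to0$. Rellich's theorem on interior balls and the $L^5$ bound therefore give $u$ and the first convergence.

For fixed small $h$, the means $h^{-1}\int_{\eta_n-h}^{\eta_n}u_n\,ds$ then converge in $L^2(M)$ to the corresponding mean of $u$. By (5), all these means lie within $C\sqrt h$ of the respective traces. This gives the second convergence.

(c) It suffices to treat the time-dependent case. Let
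$$\psi_h=\min\{1,((\eta-s)/h-1)_+\},$$
with $\psi_h=1$ on $B\setminus S$. This function vanishes near $\{s\ge\eta\}$, so $\psi_hv\in W^{1,1}(I\times B)$.

The gradient of $\psi_h$ is supported in $L_h=\{\eta-2h\le s<\eta\}$. Since $\eta\in H^1(I\times M)$, we have $\|\nabla_{t,x}\psi_h\|_2\le Ch^{-1/2}$. By (5), $\|v\|_{L^2(L_h)}\le Ch\|\nabla v\|_2$. Hence $|v||\nabla_{t,x}\psi_h|\to0$ in $L^1$, and we may let $h\to0$ in the product rule. ∎

Define the Hilbert spaces
$$\begin{aligned}
V(\eta)&=\{(u,\xi)\in H^1(\Omega_\eta)^3\times H_0^2(M):\ \operatorname{div}u=0,\ \operatorname{tr}_\eta u=\xi\nu\},\\
X(\eta)&=\{v\in H^1(B)^3:\ \operatorname{div}v=0,\ v=0\text{ a.e. on }B\setminus\Omega_\eta\}.
\end{aligned}$$
The next lemma provides an extension operator and an inward shift. Neither depends on $\eta$.

**Lemma 2.** *There are linear operators $F$ and $P_\delta$, for small $\delta\ge0$, with the following properties for all $1<p<\infty$.*

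**(a)** *$F$ is bounded from $L^p(M)$ to $L^p(B)^3$ and from $W^{1,p}(M)$ to $W^{1,p}(B)^3$. Moreover $\operatorname{div}Fw=0$ in $B$, and $Fw=w\nu/\gamma$ on $\{|s|\le\alpha'\}$.*

**(b)** *On $L^p(B)^3$ and on $W^{1,p}(B)^3$, the operators $P_\delta$ are uniformly bounded and converge strongly to the identity as $\delta\to0$. For $\eta\in\mathcal A$, the operator $P_\delta$ maps $X(\eta)$ into $X(\eta-\delta)$. In particular it maps $X(\eta)$ into $X(\tilde\eta)$ whenever $\|\tilde\eta-\eta\|_\infty\le\delta$.*

*Proof.* (a) By (1), the field $\chi w\nu/\gamma$ has divergence $\chi'w/\gamma$ in $B$. This function, extended by zero to $\mathbb R^3$, has integral $\int_Mw\,dA\int\chi'\,ds=0$. It is supported in two fixed compact connected layers, one on each side of the slab $\Sigma=\Lambda(M\times[-\alpha',\alpha'])$.

The layers can be joined in $\mathbb R^3\setminus\Sigma$ by going around the edge of the shell: take a normal segment over a point of $\partial M$ and push it slightly out through the lateral face of the tube. Hence some bounded smooth domain $O\subset\mathbb R^3\setminus\Sigma$ contains both layers. With Bogovskiĭ's operator of $O$, extended by zero, set
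$$Fw=\chi w\nu/\gamma-\mathcal B(\chi'w/\gamma)\qquad\text{on }B.$$

(b) For small $\delta$, the map $\Theta_\delta(x)=x+\delta\chi\nu$ is a diffeomorphism of $B$. It tends to the identity uniformly, together with its first two derivatives. Let
$$P_\delta v=(\det\nabla\Theta_\delta)(\nabla\Theta_\delta)^{-1}\,v\circ\Theta_\delta .$$
The Piola identity gives $\operatorname{div}P_\delta v=(\det\nabla\Theta_\delta)(\operatorname{div}v)\circ\Theta_\delta$. The bounds and the convergence follow from the chain rule and the density of $C_c(B)$ in $L^p(B)$. Finally, $\Theta_\delta$ maps $\{s\ge\eta-\delta\}$ onto $\{s\ge\eta\}$ when $\delta\le\alpha'-\alpha$. ∎

Put $F_\eta b=F(\gamma(\eta)b)$, so that $\operatorname{tr}_\eta F_\eta b=b\nu$.

**Convention.** For $(u,\xi)\in V(\eta)$ we continue $u$ beyond the shell by
$$u=\gamma(\eta)\,\xi\,\nu/\gamma\qquad\text{on }\{s\ge\eta\}.\tag{6}$$
Only the values on $\{s<\alpha\}$ will matter. On that set, by Lemma 1(c), the elements of $V(\eta)$ are exactly the pairs
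$$(F_\eta\xi+v,\ \xi),\qquad \xi\in H_0^2(M),\quad v\in X(\eta).\tag{7}$$

**Lemma 3 (Korn's inequality).** *For $\eta\in\mathcal A$ and $(u,\xi)\in V(\eta)$,*
$$\|u\|_{H^1(\Omega_\eta)}\le Ck,\qquad\text{where } k=\|u\|_{L^2(\Omega_\eta)}+\|Du\|_{L^2(\Omega_\eta)}.$$

*Proof.* *Step 1: a fixed Lipschitz subdomain containing $\Gamma$ in its boundary.* If an $H^2$ function $w$ on a planar disc of radius $r$ vanishes on a half-disc, then $\|w\|_\infty\le Cr\|\nabla^2w\|_2$. This follows from the Poincaré and Sobolev inequalities and scaling.

Apply this in boundary charts of $M$ to the extension of $\eta$ by zero. We get $|\eta|\le\min\{\alpha,Cd\}$, where $d\in C^2(M)$ is a fixed function comparable to $\operatorname{dist}(\cdot,\partial M)$. For large $\lambda$, the function $\theta=-\alpha'\tanh(\lambda d)$ therefore satisfies $\theta\le\eta$ for all $\eta\in\mathcal A$, and $\theta=0$ on $\partial M$.

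The domain $W=\Omega_\theta\subset\Omega_\eta$ is Lipschitz. Indeed, its boundary consists of $\Gamma$ and the $C^2$ graph of $\theta$. These meet transversally along $\partial M$, because $\nu$ is tangent to $\Gamma$ there but not to the graph. Korn's inequality on $W$ gives $\|u\|_{H^1(W)}\le Ck$.

*Step 2: splitting $u$.* Write $u$ as in (7). Replacing $v$ by $P_\delta v$ and letting $\delta\to0$ at the end, we may assume that $u$ is parallel to $\nu$ on $\{\eta-\delta<s<\eta\}$. On $\Omega_\eta$ write
$$u=n+y,\qquad n=a\nu,\qquad a=\chi\,u\cdot\nu .$$
Then $y=0$ where $s>\eta-\delta$.

Consider the symmetric bilinear expression $J(v,w)=\sum_{i,j}\partial_iv_j\,\partial_jw_i-\operatorname{div}v\operatorname{div}w$. Since $\operatorname{div}u=0$,
$$|\nabla u|^2=2|Du|^2-J(u,u)=2|Du|^2-J(n,n)-J(y,u+n).\tag{8}$$

*Step 3: the term $J(n,n)$.* Normal lines are straight, so $(\nu\cdot\nabla)\nu=0$. Direct computation gives
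$$J(n,n)=a^2J(\nu,\nu)-2a\,\partial_sa\,\operatorname{div}\nu,\qquad \partial_sa=\chi'\,u\cdot\nu+\chi\,\nu\cdot(Du)\nu .$$
Thus $\int_{\Omega_\eta}|J(n,n)|\le Ck^2$.

*Step 4: the term $J(y,u+n)$.* By Step 1, $(u+n)|_W$ has an extension $w\in H^1(\mathbb R^3)$ with $\|w\|_{H^1}\le Ck$. Put $c=u+n-w$.

The set $Z=\{\theta\le s\le\eta-\delta\}$ is a compact subset of $\Omega_\eta$, because $\theta=\eta=0$ on $\partial M$. Near each point of $\Omega_\eta\setminus Z$, either $c$ or $y$ vanishes. So $J(y,c)=J(\psi y,c)$ for any $\psi\in C_c^\infty(\Omega_\eta)$ that equals $1$ near $Z$.

Two integrations by parts show that $\int J(\cdot,c)$ vanishes on $C_c^\infty(\Omega_\eta)$, and hence on $H_0^1(\Omega_\eta)$. Therefore
$$\Big|\int_{\Omega_\eta}J(y,u+n)\Big|=\Big|\int_{\Omega_\eta}J(y,w)\Big|\le Ck\,\|u\|_{H^1(\Omega_\eta)}.$$
Integrating (8) gives $\|u\|_{H^1}^2\le Ck^2+Ck\|u\|_{H^1}$, which proves the lemma. ∎

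## 4. The scheme

Let $0<\tau<1$. Let $f^j,g^j$ be the time averages of $f,g$ over $I_j=((j-1)\tau,j\tau]$. Start from
$$\eta^{-1}=\eta^0=\eta_0,\qquad u^0=u_0,\qquad \xi^0=\eta_1.$$
Let $\rho^j$ denote the indicator function of $\Omega_{\eta^{j-1}}$. Put $a^1=0$, and $a^j=\rho^{j-1}u^{j-1}$ for $j\ge2$.

**Step $j\ge1$.** If $\|\eta^{j-1}\|_\infty<\kappa$, find $(u^j,\xi^j)\in V(\eta^{j-1})$ such that, with $\eta^j=\eta^{j-1}+\tau\xi^j$,
$$\begin{aligned}
&\frac1\tau\int_B\Big(\frac{\rho^j+\rho^{j-1}}2\,u^j-\rho^{j-1}u^{j-1}\Big)\cdot\varphi+\frac2\tau\int_M(\xi^j-\xi^{j-1})\,b\\
&\qquad+\int_B\rho^jA(a^j;u^j,\varphi)+2K(\eta^j,b)=\int_B\rho^{j-1}f^j\cdot\varphi+\int_Mg^jb
\end{aligned}\tag{9}$$
for all $(\varphi,b)\in V(\eta^{j-1})$. Here $u^j$ and $\varphi$ are continued by (6).

This problem is linear in $(u^j,\xi^j)$. Its bilinear form is bounded by Lemma 1(a), since $a^j\in L^5$. On the diagonal the form is at least
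$$\frac1{2\tau}\int_B\rho^j|u|^2+2\int_B\rho^j|Du|^2+2\tau K(\xi),$$
so it is coercive by Lemma 3. The Lax–Milgram lemma gives a unique solution.

If $\|\eta^{j_0}\|_\infty\ge\kappa$ for some $j_0$, we stop, and put $\eta^j=\eta^{j_0}$ and $\rho^j=0$, $u^j=0$, $\xi^j=0$ for $j>j_0$.

### The energy estimate

Let
$$E^j=\tfrac12\|\rho^ju^j\|_2^2+\|\xi^j\|_2^2+K(\eta^j)+2\tau\sum_{i=1}^j\|\rho^iDu^i\|_2^2 .$$
Test (9) with $\tau(u^j,\xi^j)$. The convective terms cancel. Apply $2xy\le x^2+y^2$ to the products $u^{j-1}\cdot u^j$, $\xi^{j-1}\xi^j$ and $K(\eta^{j-1},\eta^j)$. This gives
$$E^j\le E^{j-1}+\tau\int_B\rho^{j-1}f^j\cdot u^j+\tau\int_Mg^j\xi^j.\tag{10}$$

Equation (9) is also the unforced step started from the velocities $u^{j-1}+\tau f^j$ and $\xi^{j-1}+\frac\tau2g^j$. The same computation thus bounds $E^j$ by $E^{j-1}$ evaluated with these velocities in its two kinetic terms. By the triangle inequality,
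$$\sqrt{E^j}\le\sqrt{E^{j-1}}+\int_{I_j}\Big(\tfrac1{\sqrt2}\|\rho^{j-1}f\|_2+\tfrac12\|g\|_2\Big)dt.\tag{11}$$

### The limit displacement and the time $T^*$

For $t\in I_j$, $j\ge0$, set
$$\eta_\tau=\eta^{j-1},\qquad(\rho_\tau,u_\tau,\xi_\tau)=(\rho^j,u^j,\xi^j),\qquad z_\tau=(\rho_\tau u_\tau,\xi_\tau).$$
For $j\ge1$, set $(a_\tau,f_\tau,g_\tau)=(a^j,f^j,g^j)$ on $I_j$. Write $w^\pm(t)=w(t\pm\tau)$ for time shifts.

We regard $z_\tau(t)$ as an element of $\mathcal H=L^2(B)^3\times L^2(M)$, with inner product
$$\langle(u,\xi),(\varphi,b)\rangle=\int_Bu\cdot\varphi+2\int_M\xi b .$$

By (11), on bounded time intervals $z_\tau$ is bounded in $\mathcal H$ and $\eta_\tau$ is bounded in $H_0^2$, uniformly in $\tau$. Since $\eta_\tau^+-\eta_\tau=\tau\xi_\tau$ for $t>0$, summation and interpolation give
$$\|\eta_\tau(t)-\eta_\tau(t')\|_2\le C(|t-t'|+\tau),\qquad\|\eta_\tau(t)-\eta_\tau(t')\|_\infty\le C(|t-t'|+\tau)^{1/2}.\tag{12}$$

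By the Arzelà–Ascoli and Banach–Alaoglu theorems, there is a sequence $\tau\to0$, **fixed from now on**, such that on every bounded time interval
$$\eta_\tau,\ \eta_\tau^\pm\to\eta\ \text{ in }W^{1,3}(M)\subset C(M),\text{ uniformly in }t,\qquad z_\tau\overset{*}{\rightharpoonup}z=(u,\partial_t\eta)\ \text{ in }L^\infty\mathcal H.\tag{13}$$
The limit $\eta$ is continuous on $[0,\infty)\times M$ and satisfies $\eta(0)=\eta_0$. Locally in time it lies in $W^{1,\infty}L^2\cap L^\infty H_0^2$.

Let $T^*$ be the first time at which $\|\eta(t)\|_\infty=\kappa$, with $T^*=\infty$ if there is none. By continuity, $T^*>0$, and $\|\eta(t)\|_\infty\to\kappa$ as $t\uparrow T^*$ if $T^*<\infty$.

### The discrete equation before $T^*$

Fix $T<T^*$. Choose a class $\mathcal A$ containing $\eta(t)$ and $\eta_\tau(t)$ for all $t\le T$ and all small $\tau$. For such $\tau$ the scheme does not stop before time $T$. Moreover,
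$$\delta_\tau:=\sup_{0<t\le T}\big(\|\eta_\tau(t)-\eta(t)\|_\infty+\|\eta_\tau^-(t)-\eta(t)\|_\infty\big)\to0 .$$
By (11) and Lemma 3,
$$m_\tau(t):=\|u_\tau(t)\|_{H^1(\Omega_{\eta_\tau(t)})}\quad\text{is bounded in }L^2(I).\tag{14}$$
By Lemma 1(a) and Hölder's inequality,
$$\rho_\tau u_\tau\text{ and }a_\tau\text{ are bounded in }L^\infty L^2\cap L^2L^5\subset L^{12/5}L^4\cap L^{16/5}L^{16/5}.\tag{15}$$

Let $t\in I$, and consider a pair
$$\Phi=(\varphi,b),\qquad\varphi=F_{\eta_\tau(t)}b+v,\qquad b\in H_0^2(M),\quad v\in X(\eta_\tau(t))\cap X(\eta_\tau^-(t)).\tag{16}$$
Between the graphs of $\eta_\tau^-$ and $\eta_\tau$ we have $\varphi=\gamma(\eta_\tau)b\nu/\gamma$. So by (1),
$$\frac1\tau\int_B(\rho_\tau-\rho_\tau^-)\,u_\tau\cdot\varphi=\int_M\gamma(\eta_\tau)\,b\,\zeta_\tau\,\bar\xi_\tau,\qquad \zeta_\tau=\frac{\eta_\tau-\eta_\tau^-}\tau .$$
Here $\bar\xi_\tau(q)$ is the mean of $u_\tau\cdot\nu$ over $s$ between $\eta_\tau^-(q)$ and $\eta_\tau(q)$. Where the endpoints coincide, we set $\bar\xi_\tau=\xi_\tau$.

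The function $\zeta_\tau=1_{\{t>\tau\}}\xi_\tau^-$ is bounded in $L^\infty L^2$ and tends weakly-$*$ to $\partial_t\eta$. By (12), $|\eta_\tau-\eta_\tau^-|\le C\tau^{1/2}$. Using (5) where $\eta_\tau^-<\eta_\tau$ and (6) elsewhere, we obtain
$$\|\bar\xi_\tau-\xi_\tau\|_{L^2(M)}\le C\tau^{1/4}m_\tau.\tag{17}$$

For pairs of the form (16), the scheme (9) therefore reads
$$\Big\langle\frac{z_\tau-z_\tau^-}\tau,\Phi\Big\rangle=R_\tau(\Phi),\tag{18}$$
where
$$R_\tau(\Phi)=\frac12\int_M\gamma(\eta_\tau)b\,\zeta_\tau\bar\xi_\tau-\int_B\rho_\tau A(a_\tau;u_\tau,\varphi)-2K(\eta_\tau^+,b)+\int_B\rho_\tau^-f_\tau\cdot\varphi+\int_Mg_\tau b .$$
By Hölder's inequality, Lemma 1(a) and (17),
$$|R_\tau(\Phi)|\le Cr_\tau\big(\|\varphi\|_{H^1(B)}+\|b\|_{H^2}\big),\qquad r_\tau=(1+m_\tau)(1+\|a_\tau\|_4)+\|f_\tau\|_2+\|g_\tau\|_2.\tag{19}$$
By (14) and (15), $r_\tau$ is bounded in $L^{12/11}(I)$.

## 5. Compactness

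**Proposition 4.** *$z_\tau\to z$ strongly in $L^2(I;\mathcal H)$.*

*Proof.* **Step 1.** *For every $t\in I$ and every $\Phi=(F_{\eta(t)}b+v,b)$ with $b\in H_0^2(M)$ and $v\in X(\eta(t))$, the numbers $\langle z_\tau(t),\Phi\rangle$ converge.*

Since $z_\tau(t)$ is bounded and $P_\delta v\to v$, we may assume $v\in X(\eta(t)-\delta)$ for some $\delta>0$. For small $h$ and $\tau$, the pair
$$\Phi_\tau(t')=(F_{\eta_\tau(t')}b+v,\ b)$$
then has the form (16) at every $t'\in[t,t+h]$.

We have $\|F_\eta b-F_{\tilde\eta}b\|_2\le C\|b\|_\infty\|\eta-\tilde\eta\|_2$ for $\eta,\tilde\eta\in\mathcal A$. Hence, on $[t,t+h]$ and with constants depending on $\Phi$,
$$\|\Phi_\tau-\Phi_\tau^-\|_{\mathcal H}\le C\tau,\qquad\|\Phi_\tau-\Phi\|_{\mathcal H}\le C(h+\delta_\tau).$$
By (18) and (19),
$$\big|\langle z_\tau,\Phi_\tau\rangle-\langle z_\tau^-,\Phi_\tau^-\rangle\big|=\big|\tau R_\tau(\Phi_\tau)+\langle z_\tau^-,\Phi_\tau-\Phi_\tau^-\rangle\big|\le C\tau r_\tau .$$
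Sum over the time steps between $t$ and $t'$ and apply Hölder's inequality:
$$|\langle z_\tau(t')-z_\tau(t),\Phi\rangle|\le C(h+\tau)^{1/12}+C\delta_\tau\qquad\text{for }t'\in[t,t+h].$$
The average of $\langle z_\tau(t'),\Phi\rangle$ over $[t,t+h]$ converges by (13). So the upper and lower limits of $\langle z_\tau(t),\Phi\rangle$ differ by at most $Ch^{1/12}$. Let $h\to0$.

**Step 2.** *Fix $t\in I$ and $L>0$. If $m_\tau(t)\le L$ for infinitely many $\tau$, then $z_\tau(t)$ converges in $\mathcal H$ along these $\tau$.*

We omit $t$ from the notation. By Lemma 1(b) these $z_\tau$ form a precompact set, so it suffices to show that they have only one cluster point. Let $Y$ be the closure in $\mathcal H$ of
$$\{(1_{\Omega_\eta}\varphi,b):\ (\varphi,b)\in V(\eta)\}.$$

Suppose $z_\tau\to z^*$ along a subsequence. Then $F_{\eta_\tau}\xi_\tau$ and $F_\eta\xi_\tau$ converge in $L^2(B)$ to the same limit. Consequently
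$$v_\tau=\rho_\tau(u_\tau-F_{\eta_\tau}\xi_\tau)\in X(\eta_\tau)$$
converges in $L^2(B)$. By Lemma 2(b), $P_{\delta_\tau}v_\tau$ lies in $X(\eta)$ and has the same limit as $v_\tau$. Therefore the pairs
$$\big(1_{\Omega_\eta}(F_\eta\xi_\tau+P_{\delta_\tau}v_\tau),\ \xi_\tau\big)\in Y$$
converge to $z^*$.

Thus every cluster point lies in $Y$. In particular its first component vanishes outside $\Omega_\eta$. By Step 1 and (7), the difference of two cluster points is also orthogonal to $Y$. Hence it is zero.

**Step 3.** For $\tau,\sigma$ in our sequence, let
$$G_{\tau,\sigma}=\{t\in I:\ m_\tau(t)\le L,\ m_\sigma(t)\le L\}.$$
By Step 2, the uniformly bounded functions $1_{G_{\tau,\sigma}}\|z_\tau-z_\sigma\|_{\mathcal H}^2$ tend to zero at every $t$ as $\tau,\sigma\to0$. By (14) and Chebyshev's inequality, $|I\setminus G_{\tau,\sigma}|\le C/L^2$. Dominated convergence gives
$$\limsup_{\tau,\sigma\to0}\int_I\|z_\tau-z_\sigma\|_{\mathcal H}^2\,dt\le C/L^2 .$$
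Since $L$ is arbitrary, $(z_\tau)$ is a Cauchy sequence. Its limit is $z$ by (13). ∎

## 6. Passage to the limit

Time translations are continuous in $L^2$, so Proposition 4 also gives $a_\tau\to u$ in $L^2L^2$. By interpolation with the uniform bounds, and by (17),
$$\rho_\tau u_\tau,\ a_\tau\to u\ \text{ in }L^2L^4\cap L^3L^3,\qquad\xi_\tau\to\partial_t\eta\ \text{ in }L^6L^2,\qquad\bar\xi_\tau\to\partial_t\eta\ \text{ in }L^2L^2.\tag{20}$$
The limit $u$ vanishes outside $Q$. Using (14), and testing with functions compactly supported on either side of the null set $\{s=\eta\}$, we find
$$\rho_\tau\nabla u_\tau\rightharpoonup1_Q\nabla u\quad\text{in }L^2(I\times B).\tag{21}$$
So $u\in L^\infty L^2\cap L^2H^1$ on $Q$, and $\operatorname{div}u=0$ there.

**Kinematic condition and energy inequality.** Along a subsequence, $z_\tau(t)\to z(t)$ for almost every $t$. By Fatou's lemma, $\liminf m_\tau(t)<\infty$ along this subsequence for almost every $t$. At such times Lemma 1(b) gives $\operatorname{tr}_{\eta(t)}u(t)=\partial_t\eta(t)\,\nu$.

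Also $\eta_\tau^+(t)\rightharpoonup\eta(t)$ in $H_0^2$. Sum (11) over $j$, and use lower semicontinuity on the left and dominated convergence on the right. This gives (3).

**Test functions.** Let $(\varphi,b)$ be a test pair. Then $b\in L^\infty L^4\cap L^3L^\infty$. So $\gamma(\eta)b$, and hence $F_\eta b$, belongs to $H^1L^2\cap L^3W^{1,3}\cap L^\infty L^4$.

By Lemma 1(c), the field $v=1_Q(\varphi-F_\eta b)$ belongs to the same class on $I\times B$, and $v(t)\in X(\eta(t))$ for almost every $t$. We extend $\varphi$ to $I\times B$ as $F_\eta b+v$. In particular $\varphi\in C(\bar I;L^2(B))$. Since $b(T)=0$ and $v(T)=0$, we may extend both by zero for $t>T$ without leaving $H^1L^2$.

Define
$$\Phi_\tau=(\varphi_\tau,b),\qquad\varphi_\tau=F_{\eta_\tau}b+P_{\delta_\tau}v .$$
By Lemma 2(b), this pair has the form (16) for almost every $t$. Insert it in (18), integrate over $I$ and shift the time variable. With $\partial^\tau w=(w^+-w)/\tau$, we get
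$$-\int_I\langle z_\tau,\partial^\tau\Phi_\tau\rangle\,dt-\Big\langle(\rho^0u_0,\eta_1),\ \frac1\tau\int_0^\tau\Phi_\tau\,dt\Big\rangle=\int_IR_\tau(\Phi_\tau)\,dt.\tag{22}$$

**The left side of (22).** Since $\gamma$ is quadratic in $s$,
$$\partial^\tau\big(\gamma(\eta_\tau)b\big)=\gamma(\eta_\tau^+)\,\partial^\tau b+(\partial_s\gamma)\Big(\frac{\eta_\tau+\eta_\tau^+}2\Big)\,\xi_\tau\,b .$$
By (13), (20) and $b\in L^3L^\infty$, this converges to $\partial_t(\gamma(\eta)b)$ in $L^2L^2$. The operators $F$ and $P_{\delta_\tau}$ do not depend on time, so $\partial^\tau\Phi_\tau\to(\partial_t\varphi,\partial_tb)$ in $L^2(I;\mathcal H)$.

Moreover $\eta_\tau=\eta_0$ on $(0,\tau]$, and $b$ and $v$ are continuous in time with values in $L^2$. Hence $\tau^{-1}\int_0^\tau\Phi_\tau\,dt\to(\varphi(0),b(0))$ in $\mathcal H$.

**The right side of (22).** By (13) and Lemma 2, $\varphi_\tau\to\varphi$ in $L^3W^{1,3}$. Also $\varphi_\tau$ is bounded in $L^\infty L^4$, and $\varphi_\tau(t)\to\varphi(t)$ in $L^4$ for almost every $t$. With (20) and dominated convergence in time, this yields
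$$\begin{aligned}
a_\tau\otimes\varphi_\tau&\to u\otimes\varphi&&\text{in }L^2L^2,\\
a_\tau\otimes\rho_\tau u_\tau&\to u\otimes u&&\text{in }L^{3/2}L^{3/2},\\
\gamma(\eta_\tau)\,b\,\bar\xi_\tau&\to\gamma(\eta)\,b\,\partial_t\eta&&\text{in }L^1L^2.
\end{aligned}$$
In $R_\tau$ these three quantities are paired with $\rho_\tau\nabla u_\tau$, $\nabla\varphi_\tau$ and $\zeta_\tau$ respectively. Each of the latter converges at least weakly-$*$ in the dual space. So the two convective terms and the cubic boundary term converge.

The remaining terms converge by (21), by $\eta_\tau^+\overset*\rightharpoonup\eta$ in $L^\infty H_0^2$, and by $\rho_\tau^-f_\tau\to1_Qf$ and $g_\tau\to g$ in $L^2L^2$.

The limit of (22) is exactly (2). Thus $(\eta,u)$, which was chosen independently of $T$, is a weak solution on $(0,T)$ for every $T<T^*$.

## 7. Small data

Let $\mathcal A=\mathcal A(\kappa/2,1)$. By coercivity there is $e>0$ such that $K(\eta)\le e$ implies $\eta\in\mathcal A$. It suffices to show that $K(\eta^j)\le e$ for all $j$ and $\tau$. Then $\|\eta(t)\|_\infty\le\kappa/2$ for all $t$, and so $T^*=\infty$.

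If (4) holds with $p=1$ and $\varepsilon^2\le e$, this follows at once from (11).

For $p=2$ we use the inequality
$$\|u\|_{L^2(\Omega_\eta)}+\|\xi\|_{L^2(M)}\le C\|Du\|_{L^2(\Omega_\eta)}\qquad\text{for }\eta\in\mathcal A,\ (u,\xi)\in V(\eta).\tag{23}$$

Suppose (23) fails. Then there is a sequence along which the left side equals $1$ and $\|Du_n\|_2\to0$. The compactness of $\mathcal A$, Lemma 3 and Lemma 1(b) give $\eta\in\mathcal A$ and a nonzero limit $u$ with $Du=0$ whose trace is parallel to $\nu$. Since $\Omega_\eta$ is connected, $u$ is a rigid motion, $u(x)=c+\omega\times x$.

Let $\ell$ be a component of $\partial M$. By (G1) it is a simple closed curve in a plane $\Pi$, and $\nu$ is its normal within $\Pi$. By continuity, and because $\eta=0$ on $\ell$, the field $u$ is parallel to $\nu$ along $\ell$. We draw three conclusions in turn.

- The component of $u$ normal to $\Pi$ is affine and vanishes on $\ell$, hence on $\Pi$. So $\omega$ is normal to $\Pi$.
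- The circulation of $u$ around $\ell$ is zero. So $\omega=0$ by Stokes' theorem.
- The constant $c$ is parallel to every normal of the closed curve $\ell$. So $c=0$.

This contradicts $u\ne0$ and proves (23).

Now assume (4) with $p=2$, and suppose $\eta^0,\dots,\eta^{j-1}\in\mathcal A$. For $1\le i\le j$, (6) and (23) give
$$\|\rho^{i-1}u^i\|_2+\|\xi^i\|_2\le C\|\rho^iDu^i\|_2 .$$
By (10) and Young's inequality,
$$E^i-E^{i-1}\le2\tau\|\rho^iDu^i\|_2^2+C\int_{I_i}\big(\|f\|_2^2+\|g\|_2^2\big)\,dt .$$
Sum over $i\le j$ and cancel the dissipation. This gives $K(\eta^j)\le(1+C)\varepsilon^2$, with $C$ independent of $j$ and $\tau$. If $(1+C)\varepsilon^2\le e$, induction on $j$ yields $K(\eta^j)\le e$ for all $j$. This completes the proof of the theorem. ∎
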